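# Dynamic compactifications with optimal control of every prolongation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akin and Auslander proved that every dynamical system on a locally compact, σ-compact space has a compactification that creates no new generalized recurrence. Generalized recurrence is the last stage of a transfinite hierarchy of prolongations, and their compactifications can collapse that hierarchy by an arbitrary amount. We construct dynamic compactifications that control every countable stage. For a continuous map, stage $1+\alpha$ of the compactified system, restricted to the original space, lies in stage $\omega^\alpha$ of the original system. The ordinal $\omega^\alpha$ is optimal, even for smooth flows and diffeomorphisms of surfaces. For proper maps and semiflows, invertible or not, we attain the same bound with all points at infinity fixed.

## 1. Introduction

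Throughout, $X$ is a locally compact, σ-compact Hausdorff space. For relations, $gf$ denotes the composite "first $f$, then $g$", and $\mathcal Of=\bigcup_{n\ge1}f^n$. The *prolongations* of a closed relation $f\subset X\times X$ are
$$\mathcal N_0f=f,\qquad \mathcal N_\alpha f=\operatorname{cl}\bigcup_{\delta<\alpha}\mathcal O(\mathcal N_\delta f)\quad(\alpha>0);$$
see [AS, Au, AA]. They increase to $\mathcal Gf$, the smallest closed transitive relation containing $f$. If $X$ is metrizable, they reach it at a countable ordinal. Note that $\mathcal N_\alpha(\mathcal N_1f)=\mathcal N_{1+\alpha}f$.

A point $x$ is *generalized recurrent* if $(x,x)\in\mathcal Gf$. Its *order* is the least $\alpha$ with $(x,x)\in\mathcal N_\alpha f$. Thus the nonwandering points are those of order at most $1$.

For a semiflow $\phi$, put $\phi^K=\bigcup_{t\in K}\phi^t$. Its prolongations are those of $\phi^{[0,1]}$, and its recurrence is measured by $\phi^{[1,2]}$. It is *proper* if $\phi:[0,T]\times X\to X$ is proper for every $T$.

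A *compactification* $Y$ is a compact Hausdorff space containing $X$ as a dense, hence open, subspace. We regard $C(Y)$ as an algebra of functions on $X$. Let $f_Y$ be the closure of $f$ in $Y\times Y$, and write $S|_X=S\cap(X\times X)$. Always $\mathcal N_\alpha f\subset\mathcal N_\alpha f_Y|_X$. The compactification is *dynamic* if $\mathcal Gf_Y|_X=\mathcal Gf$. Any compactification that dominates a dynamic one is dynamic.

### Previous results

A *Lyapunov function* is a bounded continuous $L$ with $L(x)\le L(y)$ for all $(x,y)\in f$. A family of them is *sufficient* if, whenever $x\ne y$ and $(x,y)\notin\mathcal Gf$, some member has $L(x)>L(y)$. We call $Y$ a *Lyapunov compactification* if $C(Y)$ is generated by a sufficient family and the functions of compact support. Akin and Auslander [AA] proved the following.

* **(AA1)** The Lyapunov functions $X\to[0,1]$ form a sufficient family. Every closed relation has a dynamic Lyapunov compactification, metrizable if $X$ is. In a Lyapunov compactification, each class of $\mathcal Gf_Y\cap(\mathcal Gf_Y)^{-1}$ contains at most one point of $Y\setminus X$. (Corollary 2.4, the remarks after Definition 2.8, and Theorem 2.12.)
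* **(AA2)** If $f$ sends compact sets to compact sets and $C(Y)$ contains a sufficient family, then $Y$ is dynamic. If a semiflow extends continuously to $Y$ and $Y$ is dynamic for $\phi^{[0,1]}$, then $Y$ is dynamic for $\phi^{[1,2]}$. (Corollary 1.16 and Theorems 2.13, 3.11.)
* **(AA3)** Every continuous map extends continuously to a dynamic compactification. Homeomorphisms and flows can be so extended with all points at infinity fixed. (Theorems 2.14, 5.8, 5.9.)

Later, Minguzzi [Mi] characterized the preordered spaces that have a closed-preorder compactification, and described the largest one. Akin and Wiseman [AW] showed that Lyapunov functions still determine $\mathcal Gf$ for continuous maps on locally compact paracompact spaces, but not on general metric spaces. They also built metrizable compactifications adapted to the Conley and Aubry–Mather relations of a second countable uniform space. See [BSW] for a recent survey of the compact theory.

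These results concern $\mathcal Gf$ or larger relations. For maps, the stage $\mathcal N_1$ is preserved by every compactification [AA, Corollary 1.14]. I know of no earlier general bound on the intermediate stages other than $\mathcal N_\alpha f_Y|_X\subset\mathcal Gf$.

### New results

Powers of $\omega$ are ordinal powers.

**Theorem A.** Every closed relation $f$ on $X$ has a dynamic compactification $Y$ such that, for all countable $\alpha$,
$$\mathcal N_\alpha f_Y|_X\subset\mathcal N_{\omega^\alpha}f.\tag{1}$$
If $f$ is a continuous map (a homeomorphism), then $Y$ can be chosen so that $f_Y$ is a continuous map (a homeomorphism) and, for all countable $\alpha$,
$$\mathcal N_{1+\alpha}f_Y|_X\subset\mathcal N_{\omega^\alpha}f.\tag{2}$$
If $X$ is metrizable, then $Y$ can also be chosen metrizable with $\dim Y=\dim X$, and the inclusions hold for all ordinals.

**Theorem B.** Every proper continuous map $f$ of $X$ extends continuously to a dynamic compactification $Y$ that satisfies (2) and in which every point of $Y\setminus X$ is fixed. The same holds for every proper semiflow $\phi$, simultaneously for $f=\phi^{[0,1]}$ and $f=\phi^{[1,2]}$. If $X$ is metrizable, $Y$ can be chosen metrizable.

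Theorem B removes invertibility from (AA3). Properness is necessary, since a map or semiflow that extends continuously by the identity on $Y\setminus X$ is proper.

**Theorem C.** For every countable $\gamma\ge2$ there are a smooth flow $\phi$ on a connected second countable surface and a point $x_0$ such that, for both $f=\phi^1$ and $f=\phi^{[1,2]}$:

* (a) $x_0$ is generalized recurrent of order exactly $\gamma$;
* (b) in every compactification, $x_0$ has order at most $1+\alpha$ whenever $\gamma\le\omega^\alpha$;
* (c) in every Lyapunov compactification, $x_0$ has order at most $2$.

Taking $\gamma=\omega^\alpha$ shows that $\omega^\alpha$ cannot be lowered in (2) for any countable $\alpha\ge1$. The proof shows the same for (1). By (c), the Lyapunov compactifications of [AA] satisfy no countable bound even at stage $2$.

**Corollary D.** Let $\alpha$ be countable. Every continuous map of a locally compact separable metric space has a compactification with $\mathcal N_\alpha f_Y|_X=\mathcal N_\alpha f$ if and only if $\alpha\le1$ or $\alpha=\omega^\alpha$.

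So the first stage above $1$ that can always be preserved exactly is $\varepsilon_0$.

We use (AA1) and (AA2) to check that our compactifications are dynamic, and in Theorem C(c). The ordinal bounds are proved from scratch.

## 2. The ordinal bound

Fix compact sets $X_n\subset X_{n+1}^\circ$ with union $X$. In Sections 2 and 4, a bar denotes closure in $\beta X$ or $\beta X\times\beta X$, and all ordinals are countable. We use two standard facts. A closed relation sends compact sets to closed sets. Since $X$ is normal, if $A$ is closed in $X$ and $C$ is a neighbourhood of $A$ in $X$, then $\overline C$ is a neighbourhood of $\overline A$.

Let $R$ be a closed relation on $X$. Put
$$Q_1=R,\qquad Q_\xi=\operatorname{cl}\bigcup_{1\le\eta<\xi}\mathcal OQ_\eta\quad(\xi>1).$$
Then $Q_\xi\subset Q_{1+\xi}=\mathcal N_\xi R$. If $R=\mathcal N_1f$, then $Q_\xi=\mathcal N_\xi f$.

For $A\subset X$ and $\xi\ge1$, define recursively
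$$P_\xi(A)=\operatorname{cl}_X\Big(Q_\xi(A)\cup\bigcup_{1\le\eta<\xi}Q_\eta(P_\eta(A))\Big).\tag{3}$$
These operators have the following properties.

* **(P1)** $P_\xi(A)$ increases with $\xi$ and $A$, and $P_\xi$ preserves finite unions.
* **(P2)** $Q_\eta(P_\eta(A))\subset P_\xi(A)$ for $\eta<\xi$.
* **(P3)** $P_\xi(K)=Q_\xi(K)$ for compact $K$.
* **(P4)** $P_\xi(P_1(A))\subset P_{\xi+1}(A)$.

Each follows from (3) by induction. For (P3), note that $Q_\xi(K)$ is closed and $Q_\eta Q_\eta\subset Q_\xi$ for $\eta<\xi$. For (P4), both $Q_\xi(P_1A)$ and $Q_\eta(P_\eta P_1A)\subset Q_\eta(P_{\eta+1}A)$ lie in $Q_\xi(P_\xi A)\subset P_{\xi+1}A$.

Define relations $\Pi_\xi\subset\beta X\times X$ by $\Pi_0=\{(x,x):x\in X\}$ and
$$\Pi_\xi(z)=\bigcap\{P_\xi(W\cap X):W\text{ a neighbourhood of }z\}\qquad(\xi\ge1).$$
For $\xi\ge1$ they increase with $\xi$, and $\Pi_\xi|_X=Q_\xi$ by (P3). Moreover:

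* **(P5)** If $\xi\ge1$, the sets $Z\subset\beta X$ and $L\subset X$ are compact, and $\Pi_\xi(Z)\cap L=\emptyset$, then $Z$ has a neighbourhood $W$ with $P_\xi(W\cap X)\cap L=\emptyset$.

For a single point, (P5) follows from compactness of $L$. In general, take a finite subcover of $Z$ and use (P1).

The next two proofs use a diagonal argument modelled on the classical one for P-sets in Čech–Stone remainders [MM]. Both rely on the following test. Given $\xi\ge1$ and a compact neighbourhood $V$ of $y\in X$, enumerate the pairs
$$\big(\eta,\ Q_\eta^{-1}(V)\cap X_m\big),\qquad 1\le\eta<\xi,\quad m\ge1,$$
as $(\eta_j,L_j)_{j\ge1}$. The list is empty if $\xi=1$, and each $L_j$ is compact. Say that $C\subset X$ *passes the test* if
$$Q_\xi(C)\cap V=\emptyset\quad\text{and}\quad P_{\eta_j}(C)\cap L_j=\emptyset\ \text{ for all }j.$$
This says that the set under the closure sign in (3) misses $V$. Hence
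$$P_\xi(C)\cap V=\emptyset\ \Longrightarrow\ C\text{ passes the test}\ \Longrightarrow\ y\notin P_\xi(C).$$

**Lemma 1.** If $A\subset X$ is closed and $\xi\ge1$, then $\Pi_\xi(\overline A)\subset P_\xi(A)$.

*Proof.* Use induction on $\xi$. Let $y\notin P_\xi(A)$, and let $V$ be a compact neighbourhood of $y$ missing $P_\xi(A)$. Then $A$ passes the test. By induction and (P5), there are open sets $O_j\supset A$ in $X$ with $P_{\eta_j}(O_j)\cap L_j=\emptyset$. The set
$$\Big(\bigcap_j(O_j\cup X_j^\circ)\Big)\setminus Q_\xi^{-1}(V)$$
contains $A$. It is open, because locally only finitely many $j$ impose a condition. Choose inside it a closed neighbourhood $C$ of $A$.

Then $Q_\xi(C)\cap V=\emptyset$. By (P1) and (P3),
$$P_{\eta_j}(C)\subset P_{\eta_j}(O_j)\cup Q_{\eta_j}(C\cap X_j).$$
The first set on the right misses $L_j$. So does the second, because $Q_{\eta_j}Q_{\eta_j}(C)\subset Q_\xi(C)$ misses $V$. Thus $C$ passes the test, and $y\notin P_\xi(C)$. Since $\overline C$ is a neighbourhood of $\overline A$ with $\overline C\cap X=C$, we get $y\notin\Pi_\xi(\overline A)$. ∎

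**Lemma 2.** Let $A_\xi$ $(\xi\ge1)$ be closed subsets of $X$ with $Q_\eta(A_\eta)\subset A_\xi$ for $\eta<\xi$. Let $Z_1,Z_2,\dots\subset\beta X$ be compact, and put $Z=\overline{\bigcup_nZ_n}$. Suppose that, for all $\xi\ge1$ and all $n$,
$$\Pi_\xi(Z_n)\subset A_\xi,\qquad Q_\xi(Z\cap X)\subset A_\xi.$$
Then $\Pi_\xi(Z)\subset A_\xi$ for all $\xi\ge1$.

*Proof.* Use induction on $\xi$. Let $y\notin A_\xi$, and let $V$ be a compact neighbourhood of $y$ missing $A_\xi$. Then $A_{\eta_j}\cap L_j=\emptyset$. By induction and (P5), $Z$ has neighbourhoods $O_j$ in $\beta X$ with $P_{\eta_j}(O_j\cap X)\cap L_j=\emptyset$. By (P5) again, $Z_n$ has a closed neighbourhood $W_n\subset\bigcap_{j\le n}O_j$ with $P_\xi(W_n\cap X)\cap V=\emptyset$. Each $W_n\cap X$ passes the test. Put
$$C=(Z\cap X)\cup\bigcup_n\big((W_n\cap X)\setminus X_n^\circ\big).$$
The union is locally finite, so $C$ is closed in $X$. A point of $Z_n\setminus X$ has $W_n\setminus X_n$ as a neighbourhood, so it lies in $\overline C$. Hence $Z\subset\overline C$.

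The image under $Q_\xi$ of each piece of $C$ misses $V$, so $Q_\xi(C)\cap V=\emptyset$. Also $C\subset O_j\cup W_1\cup\dots\cup W_{j-1}$, so (P1) gives $P_{\eta_j}(C)\cap L_j=\emptyset$. Thus $C$ passes the test, and $y\notin P_\xi(C)$. By Lemma 1, $y\notin\Pi_\xi(Z)$. ∎

Let $\oplus$ be the natural (Hessenberg) sum of ordinals, obtained by adding Cantor normal forms coefficientwise. It is associative, commutative and strictly increasing in each variable. For $\gamma\ge1$, say that a closed relation $T$ on $\beta X$ has *cost at most* $\gamma$ if
$$\Pi_\xi T\subset\Pi_{\xi\oplus\gamma}\qquad\text{for all }\xi\ge0.$$

**Lemma 3.**

* (a) $\overline R$ has cost at most $1$.
* (b) If $T,T'$ have costs at most $\gamma,\gamma'$, then $TT'$ has cost at most $\gamma\oplus\gamma'$.
* (c) If $T_1,T_2,\dots$ have cost at most $\gamma$, then so does $T=\overline{\bigcup_nT_n}$.

*Proof.* Part (b) is immediate. For the others, fix $z\in\beta X$ and an open neighbourhood $W$ of $z$, and put $A=W\cap X$.

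(a) We have $\overline R(z)\subset\overline{P_1(A)}$. Hence $\Pi_\xi\overline R(z)\subset P_{\xi+1}(A)$. This is direct for $\xi=0$, and follows from Lemma 1 and (P4) for $\xi\ge1$. Now intersect over $W$.

(c) Choose a compact neighbourhood $W'\subset W$ of $z$. Put
$$Z_n=T_n(W'),\qquad Z=\overline{\textstyle\bigcup_nZ_n},\qquad A_\xi=P_{\xi\oplus\gamma}(A)\quad(\xi\ge0).$$
Then $T(z)\subset Z$ and $\Pi_\xi(Z_n)\subset\Pi_{\xi\oplus\gamma}(W')\subset A_\xi$. For $\xi=0$ this says $Z_n\cap X\subset A_0$. Since $X$ is open in $\beta X$, it follows that $\Pi_0(Z)=Z\cap X\subset A_0$.

For $\xi\ge1$ we have $\mu:=\max(\xi,\gamma)<\xi\oplus\gamma$, so
$$Q_\xi(Z\cap X)\subset Q_\mu(P_\mu A)\subset A_\xi.$$
For $1\le\eta<\xi$ we have $Q_\eta(A_\eta)\subset Q_{\eta\oplus\gamma}(P_{\eta\oplus\gamma}A)\subset A_\xi$. Lemma 2 gives $\Pi_\xi(Z)\subset A_\xi$ for $\xi\ge1$. Thus $\Pi_\xi T(z)\subset P_{\xi\oplus\gamma}(W\cap X)$ for all $\xi\ge0$. Intersect over $W$. ∎

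**Proposition 4.** Let $Y$ be a compactification, let $q:\beta X\to Y$ be the canonical map, and put $E=\{(z,z'):q(z)=q(z')\}$. Suppose that
$$\Pi_\xi E\subset\Pi_{\xi+1}\qquad\text{for all }\xi\ge1.\tag{4}$$
Then $\mathcal N_\alpha R_Y|_X\subset Q_{\omega^\alpha}$ for all countable $\alpha$. In particular, this holds for $Y=\beta X$.

*Proof.* Put
$$U_0=\overline R,\qquad U_\alpha=\overline{\bigcup_{\delta<\alpha,\ n\ge1}(EU_\delta E)^n}.$$
The map $q\times q$ is closed and onto, and $EUE=(q\times q)^{-1}(q\times q)(U)$. Induction therefore gives $(q\times q)(U_\alpha)=\mathcal N_\alpha R_Y$. Since $q^{-1}(x)=\{x\}$ for $x\in X$, we have $U_\alpha|_X=\mathcal N_\alpha R_Y|_X$ and $\Pi_0E=\Pi_0$.

We claim that $U_\alpha$ has cost at most $\omega^\alpha$. For $\alpha=0$ this is Lemma 3(a). Suppose it holds for all $\delta<\alpha$. By (4) and $\Pi_0E=\Pi_0$, the relation $EU_\delta E$ has cost at most $\omega^\delta+2$. A natural sum of finitely many copies of this ordinal is less than $\omega^{\delta+1}\le\omega^\alpha$. So the claim follows from Lemma 3(b) and (c).

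Taking $\xi=0$ in the definition of cost gives $U_\alpha|_X\subset\Pi_{\omega^\alpha}|_X=Q_{\omega^\alpha}$. ∎

Suppose that $f$ is a continuous map that extends continuously to $Y$, and put $R=\mathcal N_1f$. The graph of each iterate on $Y$ is the closure of its graph on $X$. Hence $\mathcal N_1f_Y=R_Y$, and
$$\mathcal N_{1+\alpha}f_Y=\mathcal N_\alpha R_Y.\tag{5}$$
The same argument applies to $f=\phi^{[0,1]}$ and $f=\phi^{[1,2]}$ when a semiflow $\phi$ extends continuously to $Y$.

## 3. Proof of Theorem A

The compactification $\beta X$ is dynamic by (AA1). Proposition 4 with $R=f$ gives (1). Continuous maps and homeomorphisms extend to $\beta X$, and Proposition 4 with $R=\mathcal N_1f$, together with (5), gives (2). It remains to treat metrizability and dimension.

**Lemma 5.** Let $X$ be metrizable, $f$ a closed relation, $Y$ a compactification, and $\alpha$ countable. There is a countable $\mathcal F\subset C(Y)$ such that $\mathcal N_\alpha f_{Y'}|_X=\mathcal N_\alpha f_Y|_X$ for every compactification $Y'$ with $\mathcal F\subset C(Y')\subset C(Y)$.

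*Proof.* Write $p:Y\to Y'$ for the canonical map, $T_\alpha=\mathcal N_\alpha f_Y$ and $T'_\alpha=\mathcal N_\alpha f_{Y'}$. Say that a statement holds *for large $Y'$* if it holds whenever $C(Y')$ contains a suitable countable set. Countably many such statements can be imposed at once. We prove the following by induction on the countable ordinal $\alpha$, and for fixed $\alpha$ on $n\ge1$:

> If $A,B\subset Y$ are closed and $T_\alpha^n$ misses $A\times B$, then $(T'_\alpha)^n$ misses $pA\times pB$ for large $Y'$.

Let $n=1$. Choose closed neighbourhoods $A',B'$ of $A,B$ such that $T_\alpha$ misses $A'\times B'$. Adding two Urysohn functions to $C(Y')$ ensures that there are open sets $U\supset pA$ and $V\supset pB$ with $p^{-1}U\subset A'$ and $p^{-1}V\subset B'$. If $\alpha=0$, then $T_0'=(p\times p)(T_0)$ misses $U\times V$. If $\alpha>0$, then for large $Y'$ all the relations $(T_\delta')^m$ with $\delta<\alpha$ and $m\ge1$ miss $pA'\times pB'\supset U\times V$. So $T'_\alpha$ misses $U\times V$.

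Now suppose that $T_\alpha^{n+1}$ misses $A\times B$. The compact sets $T_\alpha^n(A)$ and $T_\alpha^{-1}(B)$ are disjoint. So $Y=C\cup D$ with $C,D$ closed, $T_\alpha^n(A)\cap D=\emptyset$ and $T_\alpha(C)\cap B=\emptyset$. For large $Y'$ we get $(T'_\alpha)^n(pA)\subset Y'\setminus pD\subset pC$ and $T'_\alpha(pC)\cap pB=\emptyset$. This completes the induction.

The set $(X\times X)\setminus T_\alpha$ is a countable union of compact boxes. Hence $T'_\alpha|_X\subset T_\alpha|_X$ for large $Y'$. The reverse inclusion holds because $(p\times p)(T_\alpha)\subset T'_\alpha$. ∎

Let $X$ be metrizable, and choose a countable $\alpha_0$ with $\mathcal N_{\alpha_0}f=\mathcal Gf$. Take a separable closed unital subalgebra of $C(\beta X)$ that contains the algebra of a metrizable dynamic compactification from (AA1), and the sets $\mathcal F$ of Lemma 5 for all stages up to $1+\alpha_0$.

Enlarge this algebra by alternating two operations infinitely often.

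1. If $f$ is a continuous map, close the algebra under composition with $f$. If $f$ is a homeomorphism, use $f^{-1}$ as well.
2. Pass to a larger separable algebra whose spectrum has dimension at most $\dim\beta X=\dim X$.

The second step is possible by Mardešić's theorem [Ma]: a continuous map from a compact Hausdorff space $K$ to a compact metrizable space factors through a metrizable quotient of dimension at most $\dim K$.

Let $Y$ be the spectrum of the closed union of these algebras. It is a metrizable dynamic compactification, and $f$ extends as required. It is an inverse limit of compact spaces of dimension at most $\dim X$ and contains $X$, so $\dim Y=\dim X$. For $\alpha\le\alpha_0$, the required inclusions follow from Lemma 5. For $\alpha>\alpha_0$ their right-hand side is $\mathcal Gf$, so they hold because $Y$ is dynamic. ∎

**Remark.** Apart from its last sentence, Theorem A also holds on locally compact paracompact spaces, provided that $f$ sends compact sets to compact sets. Such a space is a disjoint union of σ-compact clopen sets. So each point lies in a σ-compact clopen set $X'$ with $f(X')\subset X'$. Then $\beta X'$ is clopen and forward invariant in $\beta X$. By induction, all prolongations of its points are computed inside $\beta X'$, where Theorem A applies.

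## 4. Proof of Theorem B

We treat maps and semiflows together. Time ranges over $\mathbb Z_+$, with $\phi^t=f^t$, or over $\mathbb R_+$. Accordingly $dt$ is counting or Lebesgue measure. In all cases
$$O:=\mathcal Of=\bigcup_{t\ge c}\phi^t\qquad\text{with }c\in\{0,1\}.$$
Take $R=\mathcal N_1f$, so that $Q_\xi=\mathcal N_\xi f$. By properness, for compact $K$ the relation $\phi^K$ and its inverse send compact sets to compact sets and closed sets to closed sets.

Choose the exhaustion so that $X_{n+1}^\circ$ contains the image and the preimage of $X_n$ under $\phi^{[0,1]}$. Let $\chi_n:X\to[0,1]$ be continuous, equal to $0$ on $X_n$ and to $1$ off $X_{n+1}$. Then $\rho=1+\sum_n\chi_n$ is continuous and proper, and
$$|\rho(\phi^tx)-\rho(x)|\le2\qquad(t\le1).\tag{6}$$

Let $\mathcal S$ be the algebra of bounded continuous functions $u$ with
$$\sup_{t\le1}|u(\phi^tx)-u(x)|\longrightarrow0\qquad\text{as }x\to\infty.$$
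This is a dynamical version of Higson's algebra; see [Ro]. It is closed and contains the functions of compact support, so it defines a compactification $Y$.

For $u\in\mathcal S$, the difference $u\circ\phi^t-u$ vanishes at infinity, uniformly for bounded $t$. So on every compactification $Y'$ with $C(Y')\subset\mathcal S$, extending $\phi$ by the identity on $Y'\setminus X$ gives a continuous action.

We must show that $Y$ is dynamic and satisfies (4). The next lemma replaces the time change, due to Beck, that is used in [AA, §5].

**Lemma 6.** Every continuous $L:X\to[0,1]$ that is nondecreasing along orbits is a pointwise limit of functions in $\mathcal S$ that are nondecreasing along orbits.

*Proof.* Put $\tau(t,x)=\int_{[0,t)}\rho(\phi^sx)^{-1}ds$. By (6), $\rho(\phi^sx)\le\rho(x)+2(s+1)$. So $\tau(t,x)\to\infty$ as $t\to\infty$, locally uniformly in $x$.

For $M>0$, let $\mu_x$ be the probability measure on times with $\mu_x([t,\infty))=e^{-M\tau(t,x)}$. Put
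$$u(x)=\int L(\phi^tx)\,d\mu_x(t).$$
The density of $\mu_x$ is continuous in $(t,x)$ and its tails are locally uniformly small, so $u$ is continuous. Also $L\le u\le1$, and $u\to L$ pointwise as $M\to\infty$.

The identity $\tau(t+s,x)=\tau(t,x)+\tau(s,\phi^tx)$ gives
$$u(\phi^tx)-u(x)=\int_{[0,t)}\big(u(\phi^tx)-L(\phi^sx)\big)\,d\mu_x(s).$$
The integrand lies in $[0,1]$, so $0\le u(\phi^tx)-u(x)\le M\tau(t,x)$. Since $\tau(1,x)\to0$ at infinity, $u\in\mathcal S$. ∎

By Lemma 6 and (AA1), $\mathcal S$ contains a sufficient family for the map $f$, or for $\phi^{[0,1]}$. By (AA2), $Y$ is dynamic in all cases.

**Lemma 7.** Let $A,B\subset X$ be closed, and put $G_n=(\phi^{[0,n]})^{-1}(\phi^{[0,n]}(A))$. If every $B\cap G_n$ is compact, then some $u\in\mathcal S$ equals $1$ on $A$ and vanishes on $B$ outside a compact set.

*Proof.* Choose $m_n$ with $B\cap G_n\subset X_{m_n}^\circ$, and put $B_n=B\setminus X_{m_n}^\circ$. The sets $\phi^{[0,n]}(A)$ and $\phi^{[0,n]}(B_n)$ are closed and disjoint. Let $v_n:X\to[0,1]$ be continuous, equal to $1$ on the first and to $0$ on the second. The average
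$$u_n=\frac1n\int_{[0,n)}v_n\circ\phi^t\,dt$$
is $1$ on $A$ and $0$ on $B_n$. It satisfies $|u_n\circ\phi^t-u_n|\le1/n$ for $t\le1$.

Choose $b_1<b_2<\cdots$ with $b_{n+1}-b_n\to\infty$ and $\rho\le b_n$ on $X_{m_{n+1}}$. Let $\theta$ equal $1$ up to $b_1$, equal $n$ at $b_n$, and be linear in between. Put $r=\theta\circ\rho$ and
$$u=\sum_{n\ge1}\max(0,1-|r-n|)\,u_n.$$
The coefficients sum to $1$, so $u=1$ on $A$. If $r(x)\ge2$ and the $n$th coefficient is nonzero at $x$, then $n\ge2$ and $r(x)>n-1$, so $x\notin X_{m_n}$. Hence $u=0$ on $B\cap\{r\ge2\}$.

Finally, for $t\le1$ and $r(x)\ge2$,
$$|u(\phi^tx)-u(x)|\le2|r(\phi^tx)-r(x)|+\frac1{r(x)-1}.$$
This tends to $0$ at infinity, by (6) and because the slopes of $\theta$ tend to $0$. ∎

**Lemma 8.** Put $h=\phi^1$ and $\kappa=\phi^{[c,c+1]}$. For $\xi\ge1$, $m\ge1$ and closed $A\subset X$,
$$Q_\xi\subset\kappa\cup Q_\xi h,\qquad P_\xi(A)\subset\phi^{[0,m+1]}(A)\cup P_\xi(h^mA).$$

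*Proof.* We prove both inclusions by induction on $\xi$. The relation $\kappa\cup Q_\xi h$ is closed and contains $O$, so it contains $Q_1$. Let $1\le\eta<\xi$ and $S=\mathcal OQ_\eta$. Since $h\subset O\subset S$ and $hO=Oh$, the relation $O\cup Sh$ is transitive. It contains $Q_\eta$ by induction. Hence $S\subset O\cup Sh\subset\kappa\cup Q_\xi h$, which proves the first inclusion.

For the second, it suffices to prove $P_\xi(A)\subset\kappa(A)\cup P_\xi(hA)$ and iterate. The right-hand side is closed, and it contains $Q_\xi(A)$ by the first inclusion. For $\eta<\xi$ it also contains $Q_\eta(P_\eta A)$, because by induction
$$Q_\eta(P_\eta A)\subset Q_\eta\kappa(A)\cup Q_\eta(P_\eta(hA))\subset Q_\xi(A)\cup P_\xi(hA).\qquad∎$$

**Verification of (4).** Let $q(z)=q(z')$. We must show that $\Pi_\xi(z')\subset\Pi_{\xi+1}(z)$. We may assume $z,z'\notin X$, since otherwise $z=z'$.

Let $W$ be a closed neighbourhood of $z$, and put $A=W\cap X$. With the closed sets $G_k$ of Lemma 7, put
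$$Z_k=\overline{G_k}\setminus X,\qquad Z=\overline{\textstyle\bigcup_kZ_k}\subset\beta X\setminus X.$$
We claim that $z'\in Z$. If not, choose a closed neighbourhood $W'$ of $z'$ missing $Z$, and put $B=W'\cap X$. Each $B\cap G_k=W'\cap\overline{G_k}$ is compact. Lemma 7 gives a function in $\mathcal S$ whose extension is $1$ at $z$ and $0$ at $z'$. This contradicts $q(z)=q(z')$.

Next, $h^{k+1}(G_k)\subset\phi^{[1,2k+1]}(A)\subset P_1(A)$. Lemma 1, Lemma 8 and (P4) give, for every $n$,
$$\Pi_\xi(Z_k)\subset P_\xi(G_k\setminus X_n^\circ)\subset\phi^{[0,k+2]}(X\setminus X_n^\circ)\cup P_{\xi+1}(A).$$
By properness, the sets $\phi^{[0,k+2]}(X\setminus X_n^\circ)$ have empty intersection over $n$. Hence $\Pi_\xi(Z_k)\subset P_{\xi+1}(A)$.

Lemma 2 applies with $A_\xi=P_{\xi+1}(A)$, since $Z\cap X=\emptyset$. It gives $\Pi_\xi(z')\subset P_{\xi+1}(W\cap X)$. Intersecting over $W$ proves (4).

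Proposition 4 and (5) now give (2).

Finally, let $X$ be metrizable. By the Lindelöf property, $\mathcal S$ contains a countable sufficient family. Generate a closed unital subalgebra of $\mathcal S$ by this family, the functions of compact support, and the sets $\mathcal F$ of Lemma 5 for all stages up to $1+\alpha_0$, with $\alpha_0$ as in Section 3. For a semiflow, include these sets for both choices of $f$. The resulting compactification is metrizable, it is dynamic by (AA2), and the action extends by the identity. It satisfies (2) by the argument at the end of Section 3. ∎

## 5. Sharpness

### A countable model

Fix a countable $\gamma\ge2$. Take a countable rooted tree $\mathcal T$ whose nodes $t$ have ordinal heights $|t|\ge1$, as follows. The root has height $\gamma$, and nodes of height $1$ are leaves. Every other node $t$ has children $t1,t2,\dots$ of nondecreasing heights, with $|t|=\sup_n(|tn|+1)$.

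Let $M=\mathcal T\times\mathbb R$, with $\mathcal T$ discrete. Put
$$p_t=(t,0),\qquad q_{tn}=(t,1/n),\qquad o=p_{\rm root}.$$
These points form a closed countable set $D\subset M$, and $q_{tn}\to p_t$ as $n\to\infty$. Define
$$\Lambda=\{(o,p_t):|t|=1\}\cup\{(p_s,q_s):s\ne\text{root}\}.$$
This relation is closed, since each component of $M\times M$ contains at most one of its pairs. Let $\Lambda_\xi$ be the relations $Q_\xi$ built from $R=\Lambda$ on $D$.

**Lemma 9.**

* (a) $(o,o)\in\Lambda_\xi$ if and only if $\xi\ge\gamma$.
* (b) Let $T\supset\Lambda$ be a closed relation on a compact Hausdorff space containing $D$ as a subspace. If $\gamma\le\omega^\alpha$, then $(o,o)\in\mathcal N_\alpha T$.

*Proof.* (a) It suffices to show that, for $1\le\xi\le\gamma$,
$$\Lambda_\xi=\Lambda\cup\Big(\{o\}\times\big(\{p_t:|t|\le\xi\}\cup\{q_s:|s|<\xi\}\big)\Big).$$
This is clear for $\xi=1$. If it holds for all $\eta<\xi$, then
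$$\bigcup_{\eta<\xi}\mathcal O\Lambda_\eta=\Lambda\cup\big(\{o\}\times\{p_s,q_s:|s|<\xi\}\big).$$
The accumulation points of this set are the pairs $(o,p_t)$ such that infinitely many children of $t$ have height less than $\xi$. Since the heights of the children are nondecreasing, this means $1<|t|\le\xi$. The formula follows.

(b) Put $T_\alpha=\mathcal N_\alpha T$. Let $F_\xi$ be the closure, in the compact space, of $\{o\}\cup\{p_t:|t|\le\xi\}$. Each $T_\alpha(F_\xi)$ is closed. We prove by induction on $\alpha$ that, for all $\xi$ and $t$,
$$\xi<|t|\le\xi+\omega^\alpha\quad\Longrightarrow\quad p_t\in T_\alpha(F_\xi).\tag{7}$$

Let $\alpha=0$. If $\xi=0$, then $t$ is a leaf and $p_t\in T(o)$. If $\xi>0$, then all $p_{tn}$ lie in $F_\xi$. So all $q_{tn}$ lie in $T(F_\xi)$, and so does their limit $p_t$.

Let $\alpha>0$. For $\delta<\alpha$ and every $\zeta$, induction gives
$$F_{\zeta+\omega^\delta}\subset F_\zeta\cup T_\delta(F_\zeta).$$
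If $\xi<|t|<\xi+\omega^\alpha$, choose $\delta<\alpha$ and an integer $m\ge0$ with $\xi+\omega^\delta m<|t|\le\xi+\omega^\delta(m+1)$. Then
$$p_t\in T_\delta(F_{\xi+\omega^\delta m})\subset\mathcal OT_\delta(F_\xi)\subset T_\alpha(F_\xi).$$
If $t$ is not the root, then $q_t$ also lies in $\mathcal OT_\delta(F_\xi)$.

If $|t|=\xi+\omega^\alpha$, which is a limit ordinal, then $\xi<|tn|<\xi+\omega^\alpha$ for large $n$. By the previous case $q_{tn}\in T_\alpha(F_\xi)$ for large $n$, and hence $p_t\in T_\alpha(F_\xi)$.

This proves (7). Apply it to the root with $\xi=0$, where $F_0=\{o\}$. ∎

For $\alpha\ge1$ and $\gamma=\omega^\alpha$, Lemma 9 shows that (1) is optimal, because $\mathcal N_\xi\Lambda=\Lambda_{1+\xi}$.

### The surface

List the pairs of $\Lambda$ as $(a_k,b_k)_{k\ge1}$, each pair infinitely often. Choose inductively pairwise disjoint, nondegenerate compact intervals $I_k,J_k\subset M\setminus D$. We require that $I_k$ and $J_k$ have equal length and lie within distance $1/k$ of $a_k$ and $b_k$ respectively.

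Remove from $M\times\mathbb R$ the locally finite family of closed half-strips
$$I_k\times[k,\infty),\qquad J_k\times(-\infty,-k].$$
For each $k$, join the top of $I_k\times(-\infty,k)$ to the bottom of $J_k\times(-k,\infty)$ by a translation, adding the open seam $I_k^\circ\times\{k\}\equiv J_k^\circ\times\{-k\}$. The result is a smooth, second countable Hausdorff surface $X$ with a unit vertical vector field. It is connected, because the sheet over each node is connected and seams join it to the sheet over the parent node.

Around the four corners $\partial I_k\times\{k\}$ and $\partial J_k\times\{-k\}$, take disjoint discs of equal radius less than $1/2$. Make them so small that they miss the vertical lines over $D$ and over the midpoints of all $I_j$ and $J_j$. This is possible because those base points form a closed set containing no endpoint.

Inside these four discs, multiply the field by the same smooth radial factor with values in $(0,1]$. Choose the factor equal to $1$ near the boundary circle and to the squared distance from the corner near the centre. The new field is smooth across the seams. It is complete, since its speed is at most $1$ and reaching a corner takes infinite time. Let $\phi$ be its flow, and put $x_0=(o,0)$.

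### Proof of Theorem C

Let $f$ be $\phi^1$ or $\phi^{[1,2]}$. If $c_k,c'_k$ are the midpoints of $I_k,J_k$ and $i,j$ are integers, then $\phi^{2k+j-i}(c_k,i)=(c'_k,j)$ for large $k$. Each pair of $\Lambda$ is listed infinitely often, so the following holds for $\xi=1$, and then for all $\xi\ge1$ by induction:
$$(a,b)\in\Lambda_\xi,\ \ i,j\in\mathbb Z\quad\Longrightarrow\quad\big((a,i),(b,j)\big)\in\mathcal N_\xi f.\tag{8}$$

**Part (a).** By (8) and Lemma 9(a), the order of $x_0$ is at most $\gamma$.

For the reverse inequality, let $\Gamma_k\subset X$ be the closed set consisting of the points over $I_k\cup J_k$ and the $k$th seam. Translation identifies it with $(I_k\times\mathbb R)\setminus(\partial I_k\times\{k\})$. Let $H$ be the set of pairs $(x,y)$ on the same vertical line, with $y$ at least as high as $x$. Inside $\Gamma_k$, lines and heights are read through this identification. Then $H$ is transitive, contains $f$, and meets each $\Gamma_k\times\Gamma_k$ in a closed set.

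For $S\subset D\times D$, put $S^\#=\{((a,s),(b,s')):(a,b)\in S,\ s,s'\in\mathbb R\}$. We claim that
$$\operatorname{cl}H\subset H\cup\Lambda^\#.$$
Let $(x_n,y_n)\in H$ converge to $(x,y)$. If infinitely many $x_n$ lie in a single $\Gamma_k$, then $(x,y)\in H$. Otherwise neither $x$ nor $y$ lies on a seam, so we may use the coordinates of $M\times\mathbb R$. After passing to a subsequence, there are two cases.

* The points $x_n,y_n$ have the same $M$-coordinate. Then $(x,y)\in H$.
* They lie over $I_{k_n}$ and $J_{k_n}$ respectively, with $k_n\to\infty$. Then $(x,y)\in\Lambda^\#$, because $\Lambda$ is closed.

This proves the claim. Since $HS^\#=S^\#=S^\#H$, induction gives
$$\mathcal N_\xi f\subset H\cup\Lambda_\xi^\#\qquad(\xi\ge1).$$

Suppose that $(x_0,x_0)\in\mathcal N_\xi f$ with $\xi\ge1$. Flows are proper and $x_0$ is not periodic, so the first inclusion of Lemma 8 gives $((o,1),(o,0))\in\mathcal N_\xi f$. This pair is not in $H$. Hence $(o,o)\in\Lambda_\xi$, and $\xi\ge\gamma$.

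**Part (b).** Identify $D$ with $D\times\{0\}$. In any compactification $Y$, the relation $T=\mathcal N_1f_Y$ contains $\Lambda$ by (8). If $\gamma\le\omega^\alpha$, Lemma 9(b) gives $(x_0,x_0)\in\mathcal N_\alpha T=\mathcal N_{1+\alpha}f_Y$.

**Part (c).** By (8), the closed discrete set $\{(o,j):j\in\mathbb Z\}$ lies in a single class of $\mathcal Gf\cap(\mathcal Gf)^{-1}$. In a Lyapunov compactification, the closed class containing it has only one point $z$ at infinity, by (AA1). So $\phi^jx_0\to z$ both as $j\to+\infty$ and as $j\to-\infty$. Thus $(x_0,z)$ and $(z,x_0)$ lie in $\mathcal N_1f_Y$, and $(x_0,x_0)\in\mathcal N_2f_Y$. ∎

### Proof of Corollary D

The case $\alpha=0$ is trivial, so write $\alpha=1+\delta$. If $\omega^\delta\le\alpha$, then (2) gives $\mathcal N_\alpha f_Y|_X=\mathcal N_\alpha f$. If $\omega^\delta>\alpha$, apply Theorem C with $\gamma=\omega^\delta$. It gives a diffeomorphism $f$ with $(x_0,x_0)\in\mathcal N_\alpha f_Y\setminus\mathcal N_\alpha f$ for every $Y$.

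For finite $\delta$, the inequality $\omega^\delta\le1+\delta$ holds only when $\delta=0$. For infinite $\delta$ we have $\delta=\alpha$, and it holds exactly when $\omega^\alpha=\alpha$. ∎
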